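\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}
\title[Julia sets of geometrically finite meromorphic functions]
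{Local connectivity of Julia sets of \\ geometrically finite meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected Julia set of a geometrically finite rational map is locally connected. For transcendental entire functions this fails as soon as one Fatou component is unbounded. Zheng asked whether it remains true for transcendental meromorphic functions that are hyperbolic on the Riemann sphere.

We show that it does. In fact, it holds for every geometrically finite meromorphic function with bounded criticality over infinity and its iterated preimages. Parabolic cycles, Fatou components of infinite degree and asymptotic values in the Julia set are all allowed. We also find an obstruction to local connectivity. Together, these results give a necessary and sufficient condition for local connectivity, valid for all geometrically finite functions that have connected Julia set and satisfy a bound on their critical points.
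\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon\C\to\Ch$ be a transcendental meromorphic function; entire functions are not excluded. The \emph{Fatou set} $F(f)$ is the largest open set on which all iterates $f^n$ are defined and form a normal family, and the \emph{Julia set} is $J(f)=\Ch\setminus F(f)$. A \emph{prepole} is a point $z\in\Ch$ with $f^n(z)=\infty$ for some $n\geq0$. In particular, we count $\infty$ itself as a prepole. The set $S(f)$ of \emph{singular values} is the closure in $\Ch$ of the set of critical and asymptotic values, and the \emph{postsingular set} $P(f)$ is the closure in $\Ch$ of the union of their orbits.

When $J(f)$ is connected and locally connected, the Riemann map of every Fatou component extends to the closed disc, and the components can be used to describe the topology of $J(f)$. The basic positive result in the algebraic setting is that connected Julia sets of geometrically finite maps are locally connected. It is due to Douady and Hubbard \cite{DH} for polynomials, and to Tan Lei and Yin \cite{TY} for rational maps.

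For transcendental entire functions, an unbounded Fatou component rules out local connectivity \cite{BD,Os}. Sufficient conditions for functions with bounded components were found by Morosawa \cite{Mo}, by Bergweiler and Morosawa \cite{BM}, and by Bergweiler, Fagella and Rempe \cite{BFR}. Alhamed, Rempe and Sixsmith \cite[Theorem~1.9]{ARS} were able to admit parabolic cycles. They assume that there are no finite asymptotic values, and that both the local degrees on the Julia set and the number of critical points in a Fatou component are bounded. See \cite{YZZ,SY} for later results on entire functions.

Poles change the picture: the Julia set of $\tan z$ is a circle, although both Fatou components are unbounded and are mapped with infinite degree. Following Zheng, call $f$ \emph{hyperbolic on the sphere} if $P(f)\cap J(f)=\emptyset$. He asked whether the Julia set of such a function is locally connected whenever it is connected \cite[Question~2.3]{Zh}. The strongest general result on unbounded components that we know of is due to Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK}; see also \cite{AC}. It gives local connectivity of the boundary of certain invariant attracting basins, and is used there to treat the Julia set of $z-\tan z$. It permits unbounded sets of singular values, which we do not consider. On the other hand, the basin may approach infinity only within finitely many regions where $f$ is univalent, so the result does not decide Zheng's question.

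We answer the question within the following much larger class.

\begin{defn}[Geometrically finite functions]\label{defn:gf}
A transcendental meromorphic function $f$ is \emph{geometrically finite} if $S(f)\cap F(f)$ is a compact subset of the union of the attracting and parabolic basins, and $S(f)\cap J(f)$ is a finite set of preperiodic points and prepoles.

A value $v\in\Ch$ is \emph{wild} if it is an asymptotic value of $f$, or if the local degree of $f$ is unbounded on $f^{-1}(v)$.
\end{defn}

For entire functions, this notion of geometric finiteness is the one studied in \cite{ARS}. Our main result extends the theorem of Tan Lei and Yin.

\begin{thm}[Local connectivity]\label{thm:main}
Suppose that $f$ is geometrically finite and that no prepole is wild. If $J(f)$ is connected, then it is locally connected.
\end{thm}

Nothing is assumed here about the degree of $f$ on its Fatou components, and points of $J(f)$ other than prepoles may be wild. Even a parabolic point may be an asymptotic value; see Example~\ref{ex:wild}.

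\begin{cor}[Zheng's question]\label{cor:zheng}
If $f$ is hyperbolic on the sphere and $J(f)$ is connected, then $J(f)$ is locally connected.
\end{cor}

The hypothesis on prepoles fails for every entire function, since $\infty$ is then an asymptotic value. Our second result shows that this is what causes the negative results for entire functions. It does not require geometric finiteness; compare also \cite[Theorem~2.7]{Zh}.

\begin{thm}[An obstruction]\label{thm:obstruction}
Suppose that $f$ is a transcendental meromorphic function with connected Julia set. If $f$ has a logarithmic singularity over a prepole, and some Fatou component is unbounded, then $J(f)$ is not locally connected.
\end{thm}

Under a bound on the critical points we can decide local connectivity in all cases. Let $A(f)\subset\Ch$ be the union of the orbits of the asymptotic values of $f$.

\begin{thm}[Characterisation of local connectivity]\label{thm:iff}
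Suppose that $f$ is geometrically finite, with connected Julia set. Suppose also that the local degrees of $f$ are bounded, and that so is the number of critical points in a Fatou component. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $J(f)$ is not locally connected;
\item $A(f)$ contains $\infty$, and meets the closure of some Fatou component.
\end{enumerate}
\end{thm}

The bounds cannot simply be omitted, by the examples in \cite{BFR}. They hold trivially in the following case.

\begin{cor}[Functions without critical points]\label{cor:nocrit}
Suppose that $f$ is geometrically finite and has no critical points, and that $J(f)\neq\Ch$ is connected. Then $J(f)$ is locally connected if and only if no asymptotic value is a prepole.
\end{cor}

Part of our method resembles the central idea of \cite{ARS}. There, the natural expanding metric degenerates at parabolic points. It is altered so that these points are at finite distance, while expansion is retained uniformly over their infinitely many preimages. The successive pullbacks of a connecting curve then have summable lengths. We need to do the same at parabolic points, at wild values and at the essential singularity. The densities $|z-\zeta|^{-s}$, $s<1$, of \cite{ARS} are not suitable at an asymptotic value: their pullbacks under the exponential map decay much faster than the spherical density.

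We therefore begin with a qualitative statement, namely that pullbacks of small paths shrink uniformly. All but finitely many preimages of a point lie close to $\infty$. So once shrinking is known at $\infty$, it can be transferred to the wild values by compactness. From this statement we construct a notion of length that $f$ expands by a definite factor. The construction uses Frink's metrisation argument \cite{Fr}, and is related to the visual metrics of \cite{HP,BoM}.

\subsection*{Structure}
Section~\ref{S.topology} contains topological preliminaries, and Section~\ref{S.gf} the basic properties of geometrically finite functions. Shrinking is proved in Section~\ref{S.shrinking}, and the expanding length is constructed in Section~\ref{S.length}. In Section~\ref{S.lc} we prove Theorem~\ref{thm:main}, Corollary~\ref{cor:zheng} and one half of Theorem~\ref{thm:iff}. The remaining results are proved in Section~\ref{S.obstruction}, and Section~\ref{S.examples} gives examples.

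\subsection*{Notation and terminology}
Closures and boundaries are taken in $\Ch$, and distances and diameters are spherical. We write $B(E,r)$ for the open $r$-neighbourhood of a point or set $E$, and $\D$ for the unit disc. A family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. A \emph{path} is a continuous map on a compact interval, and we use the same symbol for its image. Writing $f^n(\gamma)$ includes the assertion that $f^n$ is defined on $\gamma$. The set of parabolic periodic points is denoted by $\Par(f)$. For the standard facts of meromorphic iteration, see \cite{Be}.

\section{Preimages of simply connected domains}\label{S.topology}
We use three classical results; see \cite[Chapter~VI, \S4 and Chapter~I, \S12]{Wh} and \cite[Theorem~2.1]{Po}. A set has \emph{property S} if, for each $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$.

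\begin{thm}[Criteria for local connectivity]\label{thm:classical}
Let $X\subset\Ch$ be a continuum, and let $U\subset\Ch$ be a simply connected hyperbolic domain.
\begin{enumerate}[(a)]
\item $X$ is locally connected if and only if the components of $\Ch\setminus X$ form a null family and have locally connected boundaries.\label{c:whyburn}
\item If all but countably many points of $X$ have arbitrarily small connected neighbourhoods in $X$, then $X$ is locally connected.\label{c:countable}
\item The following are equivalent: $\partial U$ is locally connected; $U$ has property S; a Riemann map $\D\to U$ extends continuously to $\overline{\D}$.\label{c:S}
\end{enumerate}
\end{thm}

Taking images of line segments under the Riemann map, we obtain the following.

\begin{obs}\label{obs:join}
Suppose that $U$ is as above, that $\partial U$ is locally connected and that $\delta>0$. Then there is $M$ such that any two points of $U$ are joined in $U$ by a concatenation of $M$ paths of diameter at most $\delta$.
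\end{obs}

For the rest of this section, $f$ is any transcendental meromorphic function. Recall that $f$ is a covering map over $\Ch\setminus S(f)$. The classification of coverings of a punctured disc gives the next observation.

\begin{obs}\label{obs:cover}
Suppose that $W$ is a simply connected hyperbolic domain, that $w\in W$, and that $W\cap S(f)\subset\{w\}$. Then each component $Q$ of $f^{-1}(W)$ is simply connected. Either $f\colon Q\to W$ is proper and $w$ has just one preimage in $Q$, or $f\colon Q\to W\setminus\{w\}$ is a universal covering. In the second case $Q$ is called a \emph{logarithmic tract} over $w$. There is such a tract if and only if $w$ is an asymptotic value.
\end{obs}

The Julia set is connected precisely when all Fatou components are simply connected. For the second part of the next lemma, compare \cite[Proposition~2.9]{BFR}.

\begin{lem}[Connected preimages]\label{lem:connected}
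Suppose that $J(f)$ is connected, that $U$ and $V$ are Fatou components with $f(V)\subset U$, and that $\Omega\subset U$ is a simply connected domain. Then each component of $V\cap f^{-1}(\Omega)$ is simply connected. If $S(f)\cap U$ is a compact subset of $\Omega$, then there is exactly one component.
\end{lem}
\begin{proof}
Identify $U$ and $V$ with $\D$. Let $\Gamma$ be a Jordan curve in $V\cap f^{-1}(\Omega)$. Then $f(\Gamma)$ has winding number zero about every point outside $\Omega$. By the argument principle, $f$ maps the inside of $\Gamma$ into $\Omega$. This proves the first statement.

For the second, choose a closed Jordan domain $E\subset\Omega$, with analytic boundary, whose interior $E^\circ$ contains $S(f)\cap U$. The set $U\setminus E^\circ$ has a strong deformation retraction onto $\partial E$, and $f$ is a covering map over this set. By lifting, we obtain a retraction of $V$ onto $V\cap f^{-1}(E)$. So the latter set is connected and non-empty. Any other point of $V\cap f^{-1}(\Omega)$ can be joined to it by lifting a path in $\Omega$ that ends at its first point in $E$.
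\end{proof}

\begin{lem}[Locally connected preimages]\label{lem:preimages}
Suppose that $J(f)$ is connected. Let $\Omega$ be a finite union of simply connected domains that have locally connected boundaries and lie in different Fatou components. Then, for each $n\geq0$, the components of $f^{-n}(\Omega)$ form a null family and have locally connected boundaries.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:connected} these components are simply connected, so $X_n=\Ch\setminus f^{-n}(\Omega)$ is a continuum. By Theorem~\ref{thm:classical}\ref{c:whyburn}, $X_0$ is locally connected, and we must show that $X_n$ is too.

Let $z\in X_n$ be a point that is not a prepole. In local coordinates at $z$ and $f^n(z)$, the map $f^n$ is $u\mapsto u^k$. The point $f^n(z)$ has arbitrarily small compact connected neighbourhoods in $X_0$. The preimage under $u\mapsto u^k$ of a continuum containing $0$ is connected. Hence $z$ has arbitrarily small connected neighbourhoods in $X_n$. There are only countably many prepoles, so Theorem~\ref{thm:classical}\ref{c:countable} applies.
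\end{proof}

\section{Geometrically finite meromorphic functions}\label{S.gf}
From here until the end of Section~\ref{S.lc}, the function $f$ is geometrically finite.

Every attracting or parabolic cycle has a singular value in its immediate basin, and the boundary of every rotation domain lies in $P(f)$ \cite[Theorem~7]{Be}. The compact set $S(f)\cap F(f)$ meets only finitely many Fatou components. So there are finitely many attracting and parabolic cycles, and
\[ Z=P(f)\cap J(f) \]
is a finite set containing $\Par(f)$. In particular there are no rotation domains. It follows that every limit function of the iterates on a Fatou component is constant.

\begin{prop}[An absorbing set]\label{prop:absorbing}
There is a bounded open set $D$, contained in the union of the attracting and parabolic basins, with the following properties.
\begin{enumerate}[(a)]
\item We have $f(D)\subset D$, $P(f)\cap F(f)\subset D$ and $\overline D\cap J(f)=\Par(f)$. Every orbit in an attracting or parabolic basin enters $D$.\label{a:invariant}
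\item Let $O$ be a parabolic cycle, and let $\psi$ be the branch of $f^{-1}$ near $O$ that preserves $O$. For each $r>0$ there is $r'>0$ such that, on $B(O,r')\setminus D$, all iterates $\psi^k$ are defined, take values in $B(O,r)$, and tend to $O$ uniformly.\label{a:local}
\item The family $\UU$ of Fatou components that meet $D$ is finite. If $J(f)$ is connected, then each $U\in\UU$ contains a simply connected domain $\Delta_U\supset\overline D\cap U$ with locally connected boundary.\label{a:delta}
\end{enumerate}
\end{prop}
\begin{proof}
Choose $m$ such that $f^m$ fixes each $\zeta\in\Par(f)$ with multiplier one. Write $f^m(z)=z+a(z-\zeta)^{p+1}+\cdots$, with $a\neq0$, and set $w(z)=-1/(pa(z-\zeta)^p)$. Then
\begin{equation}\label{eq:translation}
w(f^m(z))=w(z)+1+o(1)\quad\text{as }z\to\zeta;
\end{equation}
see \cite[\S10]{Mi}. Fix a large $R$. Let $\Pi$ and $\Pi^+$ be the unions, over all $\zeta$, of the petals defined by $\re w>R$ and by $|\arg(w-R)|<3\pi/4$, respectively. Both sets are mapped into themselves by $f^m$. Apart from the parabolic points, their closures lie in the parabolic basins.

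Let $D_0$ be an open set, relatively compact in the union of the basins, that contains $S(f)\cap F(f)$ and the attracting cycles. Set
\[ D=\bigcup_{n\geq0}f^n(D_0\cup\Pi). \]
For all large $n$ we have $f^n(D_0)\subset D_0\cup\Pi$, so only finitely many terms are needed in this union. This gives \ref{a:invariant}, and also shows that $D$ is bounded and $\UU$ is finite.

For \ref{a:local}, let $z\notin D$ be close to, but different from, $\zeta\in O$. Then $w=w(z)$ satisfies $\re w\leq R$ and $|w|\geq4R$, whence $|w-k|\geq\frac35(|w|+k)$ for all $k\geq0$. We may assume that the error in \eqref{eq:translation} is at most $1/4$ in the region under consideration. By induction,
\[ |w(\psi^{km}(z))|\geq|w-k|-k/4\geq(|w|+k)/3 \]
for all $k\geq0$, and \ref{a:local} follows.

Since $f^j$ commutes with $f^m$ and is conformal at $\zeta$, we have $w(f^j(z))/w(z)\to1$ as $z\to\zeta$. So the points of $f^j(\overline\Pi)\setminus\Par(f)$ that are close to $\Par(f)$ lie in $\Pi^+$. Consequently, for $U\in\UU$, the set $\overline D\cap U$ is contained in the union of $\Pi^+\cap U$ and a compact subset of $U$. Add finitely many round discs, relatively compact in $U$, to $\Pi^+\cap U$ so as to obtain a connected open set $\Omega\supset\overline D\cap U$. If $J(f)$ is connected, then $\Ch\setminus U$ lies in a single component of $\Ch\setminus\Omega$. Let $\Delta_U$ be the complement of this component. Then $\Delta_U$ is a simply connected domain. Its boundary is a subcontinuum of a finite graph, and so is locally connected.
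\end{proof}

We fix $D$ and $\UU$, and set
\[ K=\Ch\setminus D,\qquad G=\bigcup_{U\in\UU}U. \]
Thus $K$ is compact, $J(f)\subset K$, $f^{-1}(K)\subset K$ and $f(G)\subset G$. Moreover $K\cap P(f)=Z$, and each point of $Z\setminus\Par(f)$ is isolated in $P(f)$. Finally, let $\WW\subset Z$ be the union of the orbits of the wild values in $J(f)$. The hypothesis on prepoles in Theorem~\ref{thm:main} says precisely that $\infty\notin\WW$.

\section{Shrinking of pullbacks}\label{S.shrinking}
\begin{defn}
A family $\Gamma$ of paths in $K$ is \emph{shrinking} if
\[ \sup\{\diam\gamma\colon f^n\circ\gamma\in\Gamma\}\to0\quad\text{as }n\to\infty. \]
A point $a\in K$ is \emph{shrinking} if, for some $r>0$, the family of all paths in $K\cap B(a,r)$ is shrinking.
\end{defn}

A finite union of shrinking families is shrinking. So Lebesgue's covering lemma gives the following.

\begin{obs}\label{obs:compact}
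If $E\subset K$ is a compact set of shrinking points, then there is $\delta>0$ such that the paths in $K\cap B(E,\delta)$ of diameter at most $\delta$ form a shrinking family.
\end{obs}

The goal of this section is the next result.

\begin{prop}[Shrinking]\label{prop:shrinking}
Every point of $K\setminus\WW$ is shrinking. If $\infty\notin\WW$, then every point of $K$ is shrinking.
\end{prop}

We need three lemmas. The first holds for every non-constant meromorphic function, and is all that we shall use about the behaviour of $f$ over a wild value.

\begin{lem}[One pullback]\label{lem:onestep}
For each $\varepsilon>0$ there is $\eta>0$ such that every path $\gamma$ with $\diam f(\gamma)\leq\eta$ satisfies $\diam\gamma\leq\varepsilon$. Moreover, if $a\in\Ch$ and $r$ is sufficiently small, then
\[ f^{-1}(B(a,r))\subset B\bigl(f^{-1}(a)\cup\{\infty\},\varepsilon\bigr). \]
\end{lem}
\begin{proof}
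Suppose that $\diam\gamma_k>\varepsilon$ and $\diam f(\gamma_k)\to0$. Each $\gamma_k$ has a subpath of diameter at least $\varepsilon/4$ that avoids $B(\infty,\varepsilon/4)$. A Hausdorff limit of these subpaths is a non-degenerate continuum in $\C$ on which $f$ is constant, which is impossible. The second statement holds because $f$ is continuous and omits $a$ on the compact complement of the right-hand side.
\end{proof}

The second lemma is a version of the classical shrinking lemma; compare \cite{LM,TY}. Let $B=B(a,r)$ be a disc with $\overline B\neq\Ch$. A component $W$ of $f^{-n}(B)$ is called \emph{regular}, of degree $k$, if it is simply connected, $f^n\colon W\to B$ is proper of degree $k$, and $a$ has just one preimage in $W$.

\begin{lem}[Regular pullbacks]\label{lem:regular}
Fix $B$ and $d\geq1$. As $n\to\infty$, the diameter of $W\cap f^{-n}(B(a,r/2))$ tends to zero, uniformly over the regular components $W$ of $f^{-n}(B)$ of degree at most $d$.
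\end{lem}
\begin{proof}
Suppose that the conclusion fails for components $W_i$ of $f^{-n_i}(B)$, where $n_i\to\infty$. We may assume that they all have the same degree $k$. Identify $(B,a)$ with $(\D,0)$ by a M\"obius transformation. There are conformal maps $\varphi_i\colon\D\to W_i$ with $f^{n_i}(\varphi_i(u))=u^k$.

A disc contained in infinitely many $W_i$ lies in $F(f)$. Indeed, the corresponding iterates form a normal family there, so the disc contains no repelling periodic point, and such points are dense in $J(f)$. In particular, for large $i$ the univalent map $\varphi_i$ omits a point of a fixed bounded disc that meets $J(f)$. It also omits $\infty$. So, after passing to a subsequence, $\varphi_i$ converges locally uniformly to a map $\varphi$. By assumption $\varphi$ is not constant, and hence it is univalent.

A small disc around $\varphi(0)$ lies in $W_i$ for all large $i$, and therefore in $F(f)$. On this disc, $f^{n_i}$ converges to the non-constant function $(\varphi^{-1})^k$. This contradicts the fact that all limit functions are constant.
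\end{proof}

\begin{lem}[Cycles in $Z$]\label{lem:cycles}
Every cycle $O\subset Z$ is repelling or parabolic. In particular, the conclusion of Proposition~\ref{prop:absorbing}\ref{a:local} holds for $O$.
\end{lem}
\begin{proof}
Suppose that $O$ is not parabolic. Let $a\in O$, and let $B$ be a small disc around $a$ with $B\cap P(f)=\{a\}$. Each pullback of $B$ along $O$ meets $P(f)$ only in preimages of $a$, and $O$ contains no critical point. By Observation~\ref{obs:cover} and induction, these pullbacks are regular of degree one. Lemma~\ref{lem:regular} now shows that $O$ is repelling.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shrinking}]
Let $d$ be a bound for the local degree of $f$ at the preimages of the finite set $Z\setminus\WW$.

\smallskip\noindent\emph{Claim 1. Every point $a\in K\setminus(\WW\cup\Par(f))$ is shrinking.}

Choose a small disc $B$ around $a$ with $B\cap P(f)\subset\{a\}$. We show by induction that every component $W$ of $f^{-n}(B)$ is regular. Suppose that $W$ is regular, and let $w\in W$ be the preimage of $a$. Then $W\cap S(f)\subset\{w\}$. If $w\in S(f)$, then $a\in Z$; so $w\in J(f)$, and $w\notin\WW$ because $a\notin\WW$. By Observation~\ref{obs:cover}, the components of $f^{-1}(W)$ are regular.

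The degree of $W$ is the product of the local degrees of $f$ along the orbit from $w$ to $a$. Critical points on this orbit lie in $J(f)$, so they are not periodic. Hence they have distinct images, all of which lie in $Z\setminus\WW$. So the degree is at most $d^{\#Z}$, and Lemma~\ref{lem:regular} proves the claim.

\smallskip\noindent\emph{Claim 2. If $\infty\notin\WW$, then every non-periodic point of $K$ is shrinking.}

By Claim 1, $\infty$ is shrinking. Suppose that $a\in K$ and that all points of $f^{-1}(a)$ are shrinking. Apply Observation~\ref{obs:compact} to the compact set $E=f^{-1}(a)\cup\{\infty\}$. By Lemma~\ref{lem:onestep}, if $r$ is small, then every path that $f$ maps into $K\cap B(a,r)$ belongs to the resulting shrinking family. So $a$ is shrinking.

Thus a point that is not shrinking has an infinite backward orbit of points that are not shrinking. If the point is not periodic, then the points of this orbit are distinct and non-periodic. By Claim 1 they lie in the finite set $\WW$, which is absurd.

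\smallskip
It remains to treat a cycle $O\subset Z$ such that either $\infty\notin\WW$, or $O$ is parabolic and disjoint from $\WW$. Let $\psi$ be the branch of $f^{-1}$ near $O$ that preserves $O$. For small $r$, let $\Gamma_r$ be the family of paths $\gamma$ with $f(\gamma)\subset K\cap B(O,r)$ and $\gamma\neq\psi\circ f\circ\gamma$.

\smallskip\noindent\emph{Claim 3. The family $\Gamma_r$ is shrinking when $r$ is sufficiently small.}

First suppose that $\infty\notin\WW$. The set $E=(f^{-1}(O)\setminus O)\cup\{\infty\}$ is compact, and its points are shrinking by Claim 2. By Lemma~\ref{lem:onestep}, the paths in $\Gamma_r$ are small and lie close to $E\cup O$. They do not lie close to $O$, since $f$ is injective there. So the claim follows from Observation~\ref{obs:compact}.

In the other case, we treat all but finitely many preimages at once, as in \cite[Section~7]{ARS}. Let $\zeta\in O$, and let $B$ be a small disc around $\zeta$ with $\overline B\cap S(f)\subset\{\zeta\}$. Since $\zeta\notin\WW$, each component $Q$ of $f^{-1}(B)$ is regular of degree at most $d$. Only finitely many of these components meet the bounded set $P(f)\setminus\{\infty\}$. If $Q$ does not meet $P(f)$, then all its pullbacks are univalent. So Lemma~\ref{lem:regular} deals simultaneously with the paths of $\Gamma_r$ that lie in such components. Every other path of $\Gamma_r$ lies close to one of finitely many points of $f^{-1}(O)\setminus O$, and these are shrinking by Claim 1. This proves Claim 3.

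\smallskip
Fix such an $r$, and choose $r'$ according to Lemma~\ref{lem:cycles}. Let $\varepsilon>0$. By Claim 3 there is $j_0$ such that $\diam\gamma\leq\varepsilon$ whenever $f^j\circ\gamma\in\Gamma_r$ for some $j\geq j_0$.

Suppose that $f^n(\gamma)\subset K\cap B(O,r')$. Let $k\leq n$ be maximal such that
\[ f^{n-k}\circ\gamma=\psi^k\circ f^n\circ\gamma. \]
If $n-k>j_0$, then $f^{n-k-1}\circ\gamma\in\Gamma_r$, and so $\diam\gamma\leq\varepsilon$. Otherwise $k\geq n-j_0$. In that case $\diam f^{n-k}(\gamma)$ tends to zero uniformly as $n\to\infty$, by the choice of $r'$. Applying Lemma~\ref{lem:onestep} at most $j_0$ times, we again obtain $\diam\gamma\leq\varepsilon$ for large $n$. Hence the points of $O$ are shrinking.
\end{proof}

We can now identify the Fatou set. The last part of the proof adapts the expansion argument of Eremenko and Lyubich \cite{EL}.

\begin{prop}[The Fatou set]\label{prop:fatou}
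If $J(f)$ is connected, then $F(f)$ is the union of the attracting and parabolic basins.
\end{prop}
\begin{proof}
Suppose that $V$ is some other Fatou component, so that $f^n(V)\subset K$ for all $n$. Let $z\in V$, write $z_n=f^n(z)$, and let $\Lambda\subset K$ be the set of limit points of $(z_n)$. Fix a non-constant path $\gamma$ in $V$. If $a\in\Lambda$, then $f^n(\gamma)$ tends to $a$ along a subsequence, because limit functions are constant. So $a$ is not shrinking. By Proposition~\ref{prop:shrinking}, we have $\Lambda\subset\WW\subset Z$.

Suppose that $\Lambda$ contains a cycle $O$, and let $r'$ be small. If $z_n\in B(O,r')$ for all large $n$, then $z_n=\psi^k(z_{n+k})$ for all $k$, and Lemma~\ref{lem:cycles} gives the contradiction $z_n\in O$. So the orbit leaves $B(O,r')$ infinitely often. Hence it has a limit point in $f(\overline{B(O,r')})\setminus B(O,r')$. But this set is disjoint from $Z$. So $\Lambda$ contains no cycle. Since $f(\Lambda\setminus\{\infty\})\subset\Lambda$, all points of $\Lambda$ are prepoles.

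Let $\tau$ be the conformal metric with density $1/\dist(\cdot,\Lambda)$ relative to the spherical metric. Near a finite point of $\Lambda$, the norm $\|\mathrm Df\|_\tau$ is close to the local degree, and so is at least $1/2$. Next suppose that $z_n\to\infty$ and $z_{n+1}\to v\in\Lambda$ along a subsequence. Let $B$ be a small disc around $v$, and let $Q$ be the component of $f^{-1}(B)$ containing $z_n$. Then $Q$ is simply connected, and omits both $\infty$ and a fixed finite point. By Koebe's theorem its hyperbolic metric at $z_n$ is at least $c\tau$, with $c>0$ independent of $n$. The same is then true for $Q\setminus f^{-1}(v)$. This domain covers $B\setminus\{v\}$, whose hyperbolic metric is $o(\tau)$ at $v$. So $\|\mathrm Df(z_n)\|_\tau\to\infty$ along the subsequence.

For large $n$, the orbit is close to $\infty$ at least once in every $\#\Lambda$ steps. It follows that $\|\mathrm Df^k(z_n)\|_\tau\to\infty$ as $k\to\infty$. However, all Fatou components are simply connected and omit the continuum $J(f)\supset\Lambda$. So their hyperbolic metrics are bounded below by a fixed multiple of $\tau$. By Pick's theorem $\|\mathrm Df^k(z_n)\|_\tau$ is bounded in $k$, a contradiction.
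\end{proof}

\section{Constructing an expanding length}\label{S.length}
In this section we suppose that every point of the compact set
\[ Y=K\cap\overline G \]
is shrinking. By Observation~\ref{obs:compact}, there is $\delta>0$ such that
\begin{equation}\label{eq:eps}
\varepsilon_n=\sup\{\diam\gamma\colon f^n(\gamma)\subset Y,\ \diam f^n(\gamma)\leq\delta\}\to0\quad\text{as }n\to\infty.
\end{equation}
The numbers $\varepsilon_n$ need not be summable; along a repelling direction of a parabolic point, diameters decay no faster than $1/n$. We overcome this by changing the way in which paths are measured.

\begin{prop}[An expanding length]\label{prop:length}
There are $\theta\in(0,1)$ and a function $\ell$, from the paths in $K\cap G$ to $[0,\infty)$, with the following properties.
\begin{enumerate}[(a)]
\item The function $\ell$ is subadditive under concatenation, and $\ell(\gamma)\leq1$ when $\diam\gamma\leq\delta$.\label{l:add}
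\item If $f(\gamma)\subset K$, then $\ell(\gamma)\leq\theta\,\ell(f\circ\gamma)$.\label{l:expand}
\item For each $\varepsilon>0$ there is $\eta>0$ such that $\ell(\gamma)<\eta$ implies $\diam\gamma<\varepsilon$.\label{l:small}
\end{enumerate}
\end{prop}
\begin{proof}
Choose $N\geq1$ such that $\varepsilon_n\leq\delta/3$ for all $n\geq N$, and set $\theta=2^{-1/N}$. Say that a path $\gamma$ in $K\cap G$ \emph{has level} $n\geq0$ if $f^n(\gamma)\subset K$ and $\diam f^n(\gamma)\leq\delta$. A path may have several levels. Since $f(G)\subset G$, a path of level $n$ has diameter at most $\varepsilon_n$. Define
\[ \ell(\gamma)=\inf\sum_{i=1}^q\theta^{n_i}, \]
where the infimum is over all ways of writing $\gamma$ as a concatenation of paths $\gamma_1,\dots,\gamma_q$ of levels $n_1,\dots,n_q$. This is finite, because $\gamma$ can be divided into paths of level zero. Property \ref{l:add} is immediate. If $f\circ\gamma$ has level $n$, then $\gamma$ has level $n+1$, which gives \ref{l:expand}. Property \ref{l:small} follows from \eqref{eq:eps} and the next claim.

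\begin{claim}
If $j\geq0$ and $\gamma$ has a subdivision as above with $\sum_i\theta^{n_i}\leq2^{-j-1}$, then $\gamma$ has level $jN$.
\end{claim}

We argue by induction on $q$, for all $j$ simultaneously. There is an index $i$ such that the terms before $i$, and also the terms after $i$, have sum at most $2^{-j-2}$. By the inductive hypothesis, the parts of $\gamma$ before and after $\gamma_i$ have level $(j+1)N$, unless they are empty. Moreover, $\theta^{n_i}\leq2^{-j-1}$ gives $n_i\geq(j+1)N$. Thus $f^{jN}\circ\gamma$ is a concatenation of at most three paths in $K\cap G$, each of which has a level that is at least $N$. Its diameter is therefore at most $\delta$, as required.
\end{proof}

\section{Local connectivity of the Julia set}\label{S.lc}
We first consider the finitely many components in $\UU$. These may be mapped with infinite degree, and may have prepoles on their boundaries. For this reason we verify property S, rather than parametrising the boundaries.

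\begin{prop}[Boundaries of the components in $\UU$]\label{prop:boundary}
Suppose that $J(f)$ is connected and that every point of $Y$ is shrinking. Then $\partial U$ is locally connected for each $U\in\UU$.
\end{prop}
\begin{proof}
Let $\Delta$ be the union of the domains $\Delta_U$ from Proposition~\ref{prop:absorbing}. For $U\in\UU$ and $n\geq0$, set $U_n=U\cap f^{-n}(\Delta)$. This set contains $U\cap D$, and hence the compact set $U\cap S(f)$. By Lemma~\ref{lem:connected} and induction on $n$, each $U_n$ is a simply connected domain. By Lemma~\ref{lem:preimages}, its boundary is locally connected.

\begin{claim}
There is $L$ with the following property. If $U\in\UU$ and $y\in U_1\setminus\Delta$, then $y$ is joined to $\Delta$ by a path $\alpha$ in $K\cap U$ with $\ell(\alpha)\leq L$.
\end{claim}

By Observation~\ref{obs:join}, we can join $y$ to a point of $D$ within $U_1$ by a concatenation of $L$ paths of diameter at most $\delta$, where $L$ does not depend on $y$ or $U$. Let $\alpha$ be the part of this path up to its first point in $\overline D$. That point belongs to $\Delta$, and $\alpha\subset K$. So the claim follows from Proposition~\ref{prop:length}\ref{l:add}.

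Now let $U\in\UU$, $n\geq0$ and $z\in U\setminus U_n$. The orbit of $z$ eventually stays in $D\subset\Delta$. So there is a least $m>n$ with $f^m(z)\in\Delta$. Apply the claim to $y=f^{m-1}(z)$, in the component of $\UU$ that contains it. The resulting path lies in $K\cap F(f)$, and hence avoids $P(f)$. It therefore lifts under $f^{m-1}$ to a path in $U$ starting at $z$. The lift ends in $U_{m-1}$, and its $\ell$-length is at most $L\theta^{m-1}$.

If the endpoint is not in $U_n$, we repeat the construction there, with a smaller value of $m$. After finitely many steps we have joined $z$ to $U_n$ by a path $\gamma$ in $K\cap U$ with
\[ \ell(\gamma)\leq L\sum_{k\geq n}\theta^k. \]

Let $\varepsilon>0$. By Proposition~\ref{prop:length}\ref{l:small}, we can choose $n$ such that all these paths have diameter less than $\varepsilon$. By Theorem~\ref{thm:classical}\ref{c:S}, $U_n$ is a finite union of connected sets of diameter less than $\varepsilon$. Enlarge each of these sets by adding all the paths $\gamma$ that end in it. This expresses $U$ as a finite union of connected sets of diameter at most $3\varepsilon$. So $U$ has property S, and $\partial U$ is locally connected.
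\end{proof}

The next result contains Theorem~\ref{thm:main}. For entire functions without finite asymptotic values, its second case is \cite[Theorem~1.9]{ARS}.

\begin{thm}[Sufficient conditions]\label{thm:sufficient}
Suppose that $J(f)$ is connected, and that one of the following holds:
\begin{enumerate}[(i)]
\item $\infty\notin\WW$;\label{s:one}
\item every Fatou component is bounded and has closure disjoint from $\WW$, and the number of critical points in a Fatou component, counted with multiplicity, is uniformly bounded.\label{s:two}
\end{enumerate}
Then $J(f)$ is locally connected.
\end{thm}
\begin{proof}
In both cases every point of $Y$ is shrinking, by Proposition~\ref{prop:shrinking}. So Proposition~\ref{prop:boundary} applies. The \emph{generation} of a Fatou component $V$ is the least $g\geq0$ with $f^g(V)\subset G$; it exists by Proposition~\ref{prop:fatou}. The components of generation at most $n$ are precisely the components of $f^{-n}(G)$. By Lemma~\ref{lem:preimages}, they form a null family and have locally connected boundaries. In view of Theorem~\ref{thm:classical}\ref{c:whyburn}, it remains to show that $\diam V\to0$ uniformly as the generation of $V$ tends to infinity.

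Let $V$ have generation $g\geq1$. Components outside $\UU$ contain no singular values. So $f^{g-1}$ maps $V$ conformally onto a component $V'$ of generation one.

In case \ref{s:one}, every point of $K$ is shrinking. So we may choose $\delta$ such that \eqref{eq:eps} holds with $K$ in place of $Y$. The components of generation one lie in $K$, and all but finitely many have diameter at most $\delta$. Apply Observation~\ref{obs:join} to the remaining ones. We obtain $M$, independent of $V'$, such that any two points of $V'$ are joined in $V'$ by a concatenation of $M$ paths of diameter at most $\delta$. Pulling back to $V$ gives $\diam V\leq M\varepsilon_{g-1}$, which tends to zero.

In case \ref{s:two}, $f$ maps each Fatou component properly onto a Fatou component. By the Riemann--Hurwitz formula, the degree is bounded by some number $d$. Hence $f^g\colon V\to U\in\UU$ has degree at most $d$, and it extends continuously to $\overline V$. The Riemann maps $\varphi_U$ and $\varphi_V$ extend to $\overline\D$, and
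\[ f^g\circ\varphi_V=\varphi_U\circ b \]
for a Blaschke product $b$ of degree at most $d$. Divide $\partial\D$ into $M$ arcs whose images under $\varphi_U$ have diameter at most $\delta$; since $\UU$ is finite, $M$ can be taken independent of $U$. These images lie in $\partial U\subset Y$. Taking preimages of the arcs under $b$, we find that $\diam\partial V\leq dM\varepsilon_g$. For large $g$, then, $\partial V$ lies in a small disc. The component $V$ cannot contain the complement of this disc, which meets $J(f)$. So $V$ lies in the disc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zheng}]
Since $P(f)$ is a compact subset of $F(f)$, each singular orbit meets only finitely many Fatou components, and so enters a periodic one. This is not a parabolic basin or a Baker domain, because the orbit stays away from $J(f)$. It is not a rotation domain, whose boundary would lie in $P(f)$. So $S(f)$ is a compact subset of the union of the attracting basins. Thus $f$ is geometrically finite and no prepole is a singular value, and Theorem~\ref{thm:main} applies.
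\end{proof}

\section{Asymptotic values at prepoles}\label{S.obstruction}
To prove Theorem~\ref{thm:obstruction}, we count the parts of the Fatou set that stretch from a large circle to infinity. Local connectivity makes their number finite, while pulling back to the tract doubles it.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $f$ has a logarithmic tract over $v$, where $f^m(v)=\infty$, and set $h=f^{m+1}$. For large $R_0$ there is a tract $T$ over $v$ such that $h\colon T\to\{R_0<|z|<\infty\}$ is a universal covering. So there is a conformal map
\[ \varphi\colon\{\re w>\log R_0\}\to T\quad\text{with}\quad h\circ\varphi=\exp. \]
We have $\varphi(w)\to\infty$ as $\re w\to\infty$, since a finite limit point would be a preimage of $v$ in $T$. By Koebe's distortion theorem, $|\varphi(w)|=O(|w|^2)$ as $\re w\to\infty$ in a horizontal strip. Hence, for large $R$,
\begin{equation}\label{eq:inside}
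|\varphi(\log R+iy)|<R\quad\text{for }0\leq y\leq6\pi.
\end{equation}
Fix such an $R$, so large that the disc $E=\{|z|<R\}$ meets both $J(f)$ and an unbounded Fatou component.

Suppose, for a contradiction, that $J(f)$ is locally connected. Then $X=J(f)\cup\overline E$ is a locally connected continuum. Let $\OO$ be the family of unbounded components of $\Ch\setminus X$ whose closures meet $\partial E$. It is finite by Theorem~\ref{thm:classical}\ref{c:whyburn}.

\begin{claim}
Every unbounded domain $H\subset F(f)$ that meets $E$ also meets a member of $\OO$. In particular, $\OO\neq\emptyset$.
\end{claim}

Indeed, each component of $\Ch\setminus X$ that meets $H$ has a boundary point on $\partial E$, as we see by following a path in $H$ towards $E$. Only finitely many such components reach $\{|z|>2R\}$, and one of these must be unbounded. This proves the claim.

Since $J(f)$ is arcwise connected, it contains an arc $\alpha$ from a point $Re^{it}$, $0\leq t<2\pi$, to $\infty$ that otherwise avoids $\overline E$. The domain $\Sigma=\Ch\setminus(\overline E\cup\alpha)$ is simply connected. For $j=0,1$, let $\Sigma_j$ be the component of $\exp^{-1}(\Sigma)$ that is bounded by two lifts of $\alpha$ and the segment
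\[ I_j=\log R+i\,[t+2\pi j,\ t+2\pi(j+1)]. \]
The domains $T_j=\varphi(\Sigma_j)$ are disjoint, and $h\colon T_j\to\Sigma$ is conformal. If $w\to\infty$ in $\Sigma_j$, then $\re w\to\infty$. So $\partial T_j$ consists of $\varphi(I_j)$, which lies in $E$ by \eqref{eq:inside}, together with two preimages of $\alpha$ and the point $\infty$. Thus $\partial T_j\subset X$.

Let $\Omega\in\OO$ and $j\in\{0,1\}$. The domain $H=(h|_{T_j})^{-1}(\Omega)\subset F(f)$ is unbounded. It accumulates on $\varphi(I_j)$, and so meets $E$. By the claim, $H$ meets some $\Omega'\in\OO$. Then $\Omega'\subset T_j$, because $\partial T_j\subset X$. Moreover, $h(\Omega')$ is a connected subset of $\Ch\setminus X$ that meets $\Omega$, so $h(\Omega')\subset\Omega$. Hence $\Omega'$ determines both $j$ and $\Omega$. It follows that $2\,\#\OO\leq\#\OO$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
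Since the local degrees are bounded, the wild values are the asymptotic values, and $\WW=A(f)\cap J(f)$.

Suppose that (b) fails. If $\infty\notin A(f)$, then case \ref{s:one} of Theorem~\ref{thm:sufficient} applies. Otherwise the closure of each Fatou component avoids $A(f)$, and in particular avoids $\infty$, so case \ref{s:two} applies. Either way, $J(f)$ is locally connected.

Now suppose that (b) holds, but that $J(f)$ is locally connected. Singular values in $J(f)$ are isolated in $S(f)$. By Observation~\ref{obs:cover}, there is a logarithmic tract over every asymptotic value in $J(f)$, and one of these values is a prepole. To contradict Theorem~\ref{thm:obstruction}, we need only find an unbounded Fatou component.

By (b), there are an asymptotic value $v$, an integer $k\geq0$ and a Fatou component $U$ with $f^k(v)\in\overline U$. If $v\in F(f)$, then a tail of an asymptotic curve for $v$ lies in $F(f)$. Otherwise $f^k(v)\in\partial U$, and by Theorem~\ref{thm:classical} some curve in $U$ tends to this point. Lifting a tail of it under $f^k$ gives a curve in $F(f)$ that tends to $v$. A further lift to a tract over $v$ gives a curve in $F(f)$ that tends to $\infty$.
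\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nocrit}]
By Proposition~\ref{prop:fatou}, there is an attracting or parabolic basin. It contains an asymptotic value, as $f$ has no critical values. So condition (b) of Theorem~\ref{thm:iff} reduces to $\infty\in A(f)$.
\end{proof}

\section{Examples}\label{S.examples}
To verify connectedness in the examples, we use a familiar criterion.

\begin{obs}\label{obs:connectedJ}
Suppose that $f$ is geometrically finite, that $S(f)$ is finite, and that no Fatou component contains two singular values. Then $J(f)$ is connected.
\end{obs}
\begin{proof}
A function with finitely many singular values has neither wandering domains nor Baker domains \cite[Section~4]{Be}. So $F(f)$ consists of attracting and parabolic basins. Each closed curve in $F(f)$ is eventually mapped into a small disc around an attracting periodic point, or into an attracting petal. By Observation~\ref{obs:cover} and induction, all pullbacks of such a disc or petal are simply connected. So every Fatou component is simply connected.
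\end{proof}

We begin with two classical families.

\begin{example}
Suppose that $f$ is an elliptic function all of whose critical orbits are finite or lie in attracting or parabolic basins. Alternatively, suppose that $f(z)=\lambda\tan z$ has an attracting or parabolic cycle. In both cases $J(f)$ is locally connected whenever it is connected.
\end{example}
\begin{proof}
An elliptic function has finitely many critical values, bounded local degrees and no asymptotic values. The only singular values of $\lambda\tan z$ are $\pm\lambda i$. One of these lies in an attracting or parabolic basin, and so does the other, since the function is odd. Theorem~\ref{thm:main} applies in both cases.
\end{proof}

In the next example, as for $ze^z$, a parabolic fixed point is also an asymptotic value. The Julia set of $ze^z$ is not locally connected, but here it is.

\begin{example}\label{ex:wild}
Let
\[ f_1(z)=\frac{e^z(e^z-1)}{(2e^z-1)^2}. \]
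Then $J(f_1)$ is connected and locally connected, although it contains an asymptotic value and $f_1$ has an unbounded Fatou component.
\end{example}
\begin{proof}
We have $f_1(z)=\frac14\bigl(1-(2e^z-1)^{-2}\bigr)$. So the asymptotic values are $0$ and $1/4$, and the only critical points are the poles, which are double. Also $f_1(0)=0$ and $f_1'(0)=1$. The basin of this parabolic point contains a singular value, which must be $1/4$; in particular, it has an unbounded component. Hence $f_1$ is geometrically finite, and neither of its wild values $0$ and $1/4$ is a prepole. Now apply Observation~\ref{obs:connectedJ} and Theorem~\ref{thm:main}.
\end{proof}

Finally, the hypothesis of Theorem~\ref{thm:main} is needed at the finite prepoles, and not only at $\infty$.

\begin{example}
Let $t\neq0$ be one of the infinitely many solutions of $e^t=1-t$, and let
\[ f_2(z)=\frac{t(e^z-1)}{e^z-1+t}. \]
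Then $f_2$ is geometrically finite and $\infty\notin S(f_2)$. The Julia set $J(f_2)$ is connected, but not locally connected.
\end{example}
\begin{proof}
The function $f_2$ is a M\"obius transformation of $e^z$. It has no critical points, and its asymptotic values are $t$ and $t/(1-t)$. By the choice of $t$, the first of these is a pole. Since $f_2(0)=0$ and $f_2'(0)=1$, the second lies in a parabolic basin. The conclusion follows from Observation~\ref{obs:connectedJ} and Corollary~\ref{cor:nocrit}.
\end{proof}

\end{document}
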